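\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
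\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{The classification of degenerations of primary Kodaira surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all one-parameter degenerations of primary Kodaira surfaces up to base change and bimeromorphic equivalence, with no assumption on the central fibre. Those with trivial canonical class and semi-log-canonical central fibre, reducible or not, are described up to isomorphism. As applications we give a necessary and sufficient condition for the existence of a Kulikov model, and we decide which families over the punctured disc can be completed after base change.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Kulikov \cite{Ku} and Persson--Pinkham \cite{PP}, a semistable degeneration of surfaces with trivial canonical bundle can be modified so that the canonical bundle of the total space is trivial as well, provided that all components of the central fibre are algebraic. The result is called a Kulikov model. Nishiguchi studied what happens without this proviso \cite{Ni83,Ni88}. For K3 surfaces he showed that a Kulikov model exists unless the central fibre contains certain surfaces of class VII.

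Primary Kodaira surfaces are not K\"ahler, so for them non-algebraic components are unavoidable. Examples of degenerations were given by Friedman and Shepherd-Barron \cite{FS}. Schr\"oer and Siebert \cite{SS} classified the \emph{irreducible} $d$-semistable surfaces with trivial canonical class that deform to Kodaira surfaces. The normalization is a Hopf surface, an elliptic ruled surface or a rational surface, and the three types form the boundary of a partial completion of Borcea's moduli space \cite{Bo}. They also found reducible limits, and limits with worse singularities than normal crossings. More recently, Doi and Yotsutani \cite{DY} obtained Kodaira surfaces by smoothing normal crossing surfaces in a differential geometric sense.

In this paper we treat arbitrary degenerations $\cX\to\Delta$ of primary Kodaira surfaces. We construct three series of examples, called H, E and R. Their central fibres are cycles of Hopf and ruled surfaces, cycles of elliptic ruled surfaces, and unions of toric surfaces. Our first result is that \emph{every degeneration with trivial canonical class and semi-log-canonical central fibre is smooth or isomorphic to one of these} (Theorem~\ref{minimal}). This removes the hypotheses of irreducibility and normal crossings from the classification in \cite{SS}. The normal crossing central fibres that occur have the shapes one expects from the works cited above, but the theorem determines the total space too.

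The main result drops the remaining hypotheses (Theorem~\ref{main}). Each smooth fibre is an elliptic bundle over an elliptic curve, and the answer depends on the elliptic fibre. \emph{If the elliptic fibre degenerates, then after base change $\cX$ is bimeromorphic to a Kulikov model of type E or R. If it does not, then after base change $\cX$ is bimeromorphic to a logarithmic transform of a smooth family or of a degeneration of type H.} From this we obtain the exact form of the Kulikov--Persson--Pinkham theorem for Kodaira surfaces (Theorem~\ref{kulikov}). \emph{A semistable degeneration acquires a Kulikov model after base change if and only if no non-K\"ahler component of the central fibre lies in the fixed part of the canonical system.} Both alternatives occur. We also show that a family over the punctured disc can be completed after base change exactly if its monodromy satisfies a simple condition, and that a Kulikov completion then exists (Theorem~\ref{completion}). For families with smooth general fibre, this settles the question of completeness raised in \cite[Section~6]{SS}. We do not consider singular general fibres, and we do not claim that the parameters in our normal forms are unique.

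The central point is that the elliptic fibration always extends meromorphically over the central fibre. Compactness of cycle spaces is not available here. Instead we use the non-commutativity of the fundamental group, together with a volume estimate at the triple points. Once the fibration is extended, we regard the threefold as a torsor, in the spirit of Nakayama's theory of elliptic fibrations \cite{Na1,Na2}. Logarithmic transformations in higher dimension are due to Ueno \cite{Ue}, Fujimoto \cite{Fu} and Nakayama. Our toric constructions follow Mumford \cite{AMRT} and \cite{SS}.

\medskip
There are six sections. Section~1 recalls facts about smooth families, and Section~2 constructs the examples. In Section~3 we extend the fibration, and in Section~4 we determine the resulting elliptic threefolds. Section~5 treats degenerations with trivial canonical class. The last section contains the general classification and its applications.

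\section{Families of smooth Kodaira surfaces}

Throughout, $\Delta$ is a disc with coordinate $t$, which we shrink whenever convenient. The field of meromorphic germs at $t=0$ is $K$, and $\ell(z)=\log(z)/2\pi i$. For a space $\cZ$ over $\Delta$, we write $\cZ^*$ for the part over the punctured disc $\Delta^*$.

A \emph{model} of a smooth proper family $\cZ^*\to\Delta^*$ is a normal irreducible complex space, proper over $\Delta$, that extends it. A holomorphic map given over $\Delta^*$ is called \emph{meromorphic} if it extends to a meromorphic map over $\Delta$. Two models of a family are \emph{bimeromorphic} if the identity is meromorphic. A \emph{base change} is a pull-back by $t\mapsto t^N$, followed by normalization.

\begin{definition}
A \emph{degeneration} $\pi:\cX\to\Delta$ is a model of a smooth family of primary Kodaira surfaces $X_t$. It is \emph{semistable} if $\cX$ is smooth and $X_0$ is reduced with locally normal crossings. It is \emph{Kulikov} if in addition $K_\cX=0$. It is \emph{minimal} if $\cX$ is Cohen--Macaulay with $\omega_\cX\simeq\cO_\cX$, the fibre $X_0$ is reduced, and $(\cX,X_0)$ is log canonical.
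\end{definition}

Kulikov degenerations are minimal. By inversion of adjunction \cite[Theorem~5.1]{KSB}, minimality means that $X_0$ is semi-log-canonical with trivial dualizing sheaf. The proofs below use only the definition.

\medskip
A primary Kodaira surface is a principal bundle $f:X\to B$ over an elliptic curve, whose structure group $E$ is also an elliptic curve \cite[V.5]{BPV}. Up to scalars, $X$ carries one holomorphic $1$-form $\eta$, which comes from $B$, and one vector field $v$, which generates the action of $E$. They give presentations $B=\CC/L$ and $E=\CC/\Lambda$. The Chern class of the bundle is a nonzero element of $H^2(B,\Lambda)=\Lambda$, and its divisibility $d$ is the \emph{degree}. We scale $v$ so that the Chern class equals $-d$. Then
$$
\Lambda=\ZZ+\ZZ\,\ell(\alpha),\qquad E=\CC^*/\alpha^\ZZ
$$
for a unique $\alpha$ with $0<|\alpha|<1$. This is the invariant $\alpha$ of \cite[Section~1]{SS}. If $u$ is the fibre coordinate in a local trivialization, then $\omega=\eta\wedge\dd u$ is a global $2$-form, and
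\begin{equation}\label{volume}
\int_X\omega\wedge\bar\omega=4\area(B)\area(E).
\end{equation}
The surface $X$ is aspherical. Its fundamental group is a central extension
$$
0\longrightarrow\Lambda\longrightarrow\Gamma\longrightarrow L\longrightarrow0,\qquad g\longmapsto\bar g,
$$
with commutator $[g,h]=\pm d\det(\bar g,\bar h)$. In particular,
\begin{equation}\label{commute}
gh=hg\quad\Longleftrightarrow\quad \bar g,\bar h\text{ are linearly dependent}.
\end{equation}

\begin{lemma}\label{torus}
Let $T\to X$ be a smooth map from a real $2$-torus. Suppose that the image of $\pi_1(T)$ in $\Gamma$ is neither cyclic nor contained in $\Lambda$. Then $\int_T\omega=\rho\lambda$ for some nonzero $\rho\in L$ and $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is torsion free, $\pi_1(T)$ injects. By \eqref{commute} it has a basis $g,\lambda$ with $\lambda\in\Lambda$ and $\bar g\ne0$. As $X$ is aspherical, the map is homotopic to the one obtained by translating a loop in the class $g$ along the segment $[0,\lambda]$. The integral over the latter is $\pm\bar g\lambda$.
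\end{proof}

In a degeneration, $\alpha$ is a bounded holomorphic function on $\Delta^*$. So it extends to $\Delta$, with $|\alpha(0)|<1$. The elliptic fibre degenerates precisely if $\alpha(0)=0$.

We call a degeneration \emph{adapted} if it has a section $\sigma$ and the monodromy of $L$ is unipotent. Every degeneration becomes adapted after base change. In the adapted case we scale $\eta$ so that $L=\ZZ+\ZZ\,\ell(q)$, where $q$ is holomorphic on $\Delta$ and nonzero on $\Delta^*$, with $|q|<1$.

Let $\cT(q)$ be the minimal smooth model of $(\CC^*\times\Delta^*)/q^\ZZ$. It is smooth over $\Delta$ if $q(0)\ne0$. Otherwise it is the quotient by $q^\ZZ$ of the part over $\Delta$ of the toric surface with rays $(p,1)$, $p\in\ZZ$. In both cases the Weierstrass functions $\wp,\wp'$ map it bimeromorphically onto a cubic $y^2=4x^3-g_2x-g_3$ with $g_2,g_3\in\cO(\Delta)$. We put
$$
\cB=\cT(q),\qquad \cE=\cT(\alpha),\qquad \Omega=\omega\wedge\frac{\dd t}{t}.
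$$
Integration of $\eta$ starting from $\sigma$ defines a principal $\cE^*$-bundle $f:\cX^*\to\cB^*$.

\begin{lemma}\label{tate}
Let $U$ be a manifold with a nonconstant map to $\Delta$, and let $h:U^*\to\cT(q)$ be holomorphic over $\Delta$. If $q(0)\ne0$, then $h$ is meromorphic if and only if it extends holomorphically. If $q(0)=0$, then $h$ is meromorphic if and only if, locally on $U$, it is the class modulo $q^\ZZ$ of a meromorphic function without zeros or poles on $U^*$.
\end{lemma}

\begin{proof}
In the first case $\cT(q)$ contains no rational curves. In the second case, let $h$ be meromorphic and $U$ a ball. After blowing up smooth centres, $h$ is holomorphic on a simply connected manifold, so it lifts to the toric surface. Conversely, a function $z$ as in the statement locally satisfies $|t|^N\le|z|\le|t|^{-N}$ for some $N$. Hence $(z,t)$ is a meromorphic map into a finite union of toric charts.
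\end{proof}

\begin{lemma}\label{cover}
Let $\cP$ be a model of $\cP^*$, and let $\cX^*\to\cP^*$ be a connected finite unramified covering. Then $\cX^*$ has a unique model that is finite over $\cP$. It is bimeromorphic to every model for which the map to $\cP$ is meromorphic.
\end{lemma}

\begin{proof}
The first assertion is the extension theorem of Grauert and Remmert \cite{GR}. For the second, take the Stein factorization of the normalized graph.
\end{proof}

For a meromorphic form $\Theta$ of top degree and a component $V$ of the central fibre of a model, put $A_\Theta(V)=1+\ord_V\Theta$. Pull-back by a finite map multiplies this number by the ramification index. We shall also use a consequence of Hironaka's Chow lemma \cite{Hi}: a compact prime divisor that is exceptional over a smooth threefold is bimeromorphic to a ruled surface. We simply call such a divisor ruled.

\section{Standard degenerations}\label{standard}

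We begin with the case that the elliptic fibre degenerates. Choose $w\ge1$, a primitive $w$-th root of unity $\zeta$, an integer $c$, and nonzero $\beta,\gamma\in\cO(\Delta)$ with $|\beta(0)|<1$ and $\gamma(0)=0$. Put $e=dw$, $a=\ord\gamma$ and $b=\ord\beta$. The automorphisms
\begin{equation}\label{normalform}
\Phi(z_1,z_2)=(\beta z_1,\;t^cz_1^ez_2),\qquad \Psi(z_1,z_2)=(\zeta z_1,\;\gamma z_2)
\end{equation}
of $(\CC^*)^2\times\Delta^*$ commute. The quotient is a family of Kodaira surfaces with $q=\beta^w$ and $\alpha=\gamma^w$. Its degree is $d$, because the pull-back under the isogeny $z_1\mapsto z_1^w$ has degree $e$. The corresponding affine maps of $\RR^2$ are
$$
\phi(x,y)=(x+b,\;y+ex+c),\qquad\psi(x,y)=(x,\;y+a).
$$
Let $\Sigma$ be a locally finite complex of lattice polytopes, invariant under $\phi$ and $\psi$. We require its support to be the line $x=0$ if $b=0$, and the whole plane if $b>0$. Let $W(\Sigma)$ be the part over $\Delta$ of the toric variety given by the fan over $\Sigma\times\{1\}$.

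The group $\Pi=\langle\Phi,\Psi\rangle$ acts on $W(\Sigma)$. To see that the action is proper, consider on $t\ne0$ the map
$$
\Big(\log|z_1|,\frac{\log|z_2|}{\log|t|}\Big)\ \text{ if }b=0,\qquad
\Big(\frac{\log|z_1|}{\log|t|},\frac{\log|z_2|}{\log|t|}\Big)\ \text{ if }b>0 .
$$
Over a smaller closed disc, a set is relatively compact in $W(\Sigma)$ exactly if this map is bounded on it. Now $\Phi$ shifts the first coordinate, while $\Psi$ fixes the first and shifts the second. Both shifts have constant sign and are bounded away from $0$ and $\infty$. So the action is properly discontinuous and the quotient is proper over $\Delta$. The action is free since $\Pi$ has no torsion.

We say that $W(\Sigma)/\Pi$ is of \emph{type E} if $b=0$, and of \emph{type R} if $b>0$. In type E the central fibre is a cycle of $\PP^1$-bundles over an elliptic curve. In type R it consists of toric surfaces, and its dual complex is the real $2$-torus $\Sigma/\langle\phi,\psi\rangle$.

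\medskip
Next suppose $\alpha(0)\ne0$ and $b=\ord q>0$. Then $\cE\to\Delta$ is smooth, and $\Lambda$ is a fixed group of holomorphic functions on $\Delta$. For $\lambda\in\Lambda$, the expression $\lambda\ell(z)$ defines a homomorphism $\CC^*\to E_t$. Choose $c\in\Lambda$ and put
$$
\Phi(z,u)=\big(qz,\;u+d\,\ell(z)+c\,\ell(t)\big),\qquad \phi(p,\kappa)=(p+b,\;\kappa+dp+c).
$$
These act on $\CC^*\times\cE^*$ and on $\ZZ\times\Lambda$. The quotient by $\Phi$ is a family of Kodaira surfaces of degree $d$.

Let $n_i=(p_i,\kappa_i)$, $i\in\ZZ$, be a sequence in $\ZZ\times\Lambda$ with $p_i<p_{i+1}$ and $\phi(n_i)=n_{i+r}$ for some $r\ge1$. Write $n_{i+1}-n_i=k_i(m_i,\nu_i)$ with $k_i>0$ and $(m_i,\nu_i)$ primitive. The slopes $s_i=\nu_i/m_i\in\Lambda\otimes\QQ$ satisfy $s_{i+r}=s_i+d$. Define
\begin{equation}\label{chart}
W_i=\big(\{xy=t^{k_i}\}\times_\Delta\cE\big)/\mu_{m_i},\qquad
\xi\cdot(x,y,u')=\big(\xi x,\;\xi^{-1}y,\;u'-\nu_i\ell(\xi)\big).
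\end{equation}
The action of the roots of unity $\xi$ is free, by primitivity. The formulas
$$
z=t^{p_i}x^{m_i},\qquad u=u'+\kappa_i\ell(t)+\nu_i\ell(x)
$$
identify $W_i^*$ with $\CC^*\times\cE^*$. The open sets $\{y\neq0\}\subset W_{i-1}$ and $\{x\ne0\}\subset W_i$ both become $\CC^*\times\cE$ in the coordinates $(z/t^{p_i},u-\kappa_i\ell(t))$. So the $W_i$ glue to a space $W$, which is proper over the toric surface with rays $(p_i,1)$.

Multiplication of $z$ by a unit $\epsilon(t)$ extends to $W$. Indeed, multiply $x$ by $\epsilon^{1/m_i}$ and $y$ by its inverse, and correct $u'$. It follows that $\Phi$ extends and maps $W_i$ to $W_{i+r}$. We say that $W/\Phi^\ZZ$ is of \emph{type H}. The group $\cE$ acts on it, with quotient a model of $\cB^*$ whose central fibre is a cycle of $r$ rational curves. The normalized component over the $i$-th curve is a Hopf surface if $s_{i-1}\ne s_i$, and an elliptic ruled surface otherwise.

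\begin{proposition}\label{examples}
Degenerations of types H, E and R are minimal. They are Kulikov if and only if all $k_i=1$, respectively all cells of $\Sigma$ are unimodular simplices. Each of them is bimeromorphic to a Kulikov degeneration of the same type.
\end{proposition}

\begin{proof}
Locally, each is a toric variety on which $t$ vanishes to order one along the toric boundary. The form $\dd\ell(z_1)\wedge\dd\ell(z_2)\wedge\dd\ell(t)$, respectively $\dd\ell(z)\wedge\dd u\wedge\dd\ell(t)$, is invariant and generates the log canonical sheaf. This gives the first two assertions. In types H and E, subdivide all edges at their lattice points. In type R, take the standard unimodular triangulation of the strips $[j,j+1]\times\RR$ for $0\le j<b$, and transport it by $\phi$.
\end{proof}

Finally we define logarithmic transformations. Let $\cX^*\to\cB^*$ be a family with $\alpha(0)\ne0$, and let $\cE[n]$ be the $n$-torsion of $\cE$. Since $\cE/\cE[n]\simeq\cE$, the quotient $\cX^*/\cE[n]$ is again a principal $\cE^*$-bundle. Suppose that it extends to a principal $\cE$-bundle $\cP\to\cC$ over some model $\cC$ of $\cB^*$. We call the model of $\cX^*$ that is finite over $\cP$ a \emph{Seifert degeneration} over $\cC$. Replacing $n$ by a multiple does not change it. Pulling $\cP$ back to a modification of $\cC$ changes it bimeromorphically.

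For a component $C$ of the central fibre $\cC_0$, let $\delta(C)\in\Lambda\otimes\QQ$ be $1/n$ times the Chern class of $\cP|_C$. The sum of the $\delta(C)$, weighted by the multiplicities in $\cC_0$, is $-d$.

Smooth families are Seifert degenerations, and so are those of type H. For the latter, let $n$ be divisible by all $m_i$. The function $nu'$ trivializes $\cP$ on $W_i$. On $W_{i-1}\cap W_i$ the two trivializations differ by $n(s_{i-1}-s_i)\ell(z/t^{p_i})$. Hence
\begin{equation}\label{chern}
\delta(C_i)=s_{i-1}-s_i .
\end{equation}

Now let $\cC$ be smooth, and let $D=\sum\lambda_CC$ be a divisor supported on $\cC_0$ with coefficients in $\Lambda\otimes\QQ$. Choose $n$ such that all $n\lambda_C$ lie in $\Lambda$. The homomorphism $z\mapsto n\lambda_C\ell(z)$ turns $\cO(C)$ into a principal $\cE$-bundle, which is trivialized over $\cB^*$. Twisting $\cP$ by all these bundles gives another Seifert model of the same family $\cX^*$. We call it the \emph{logarithmic transform} along $D$. The operation adds $D\cdot C$ to $\delta(C)$. Up to bimeromorphic equivalence it commutes with base change and with modifications of $\cC$, if $D$ is pulled back.

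\section{Extension of the elliptic fibration}

The aim of this section is the following result.

\begin{theorem}\label{extension}
For every adapted degeneration, the map $f:\cX^*\to\cB^*$ is meromorphic.
\end{theorem}

The assertion can be checked after a base change and a modification. By semistable reduction \cite{KKMS}, we may thus assume in this section that $\cX$ is smooth and $X_0$ is reduced with simple normal crossings. For a component $V\subset X_0$, let $V^\circ$ be the complement of the double curves. Compact subsets of $V^\circ$ can be pushed into the nearby fibres.

Let $L'\subset L$ be the subgroup fixed by monodromy. It is $\ZZ$ if $q(0)=0$, and $L$ otherwise. Its elements are holomorphic functions on $\Delta$, and evaluation at $0$ is injective on $L'$.

\begin{lemma}\label{logform}
The form $\eta$ is a section of $\Omega^1_{\cX/\Delta}(\log X_0)$. Near each point of $X_0$, in coordinates with $t=x_1\cdots x_k$, we have
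\begin{equation}\label{moderate}
f\equiv h+\sum_{j=1}^k\lambda_j\,\ell(x_j)\mod L,
\end{equation}
with $h$ holomorphic and $\lambda_j\in L'$.
\end{lemma}

\begin{proof}
The direct image of $\Omega^1_{\cX/\Delta}(\log X_0)$ is coherent and torsion free of rank one. Let $\epsilon(t)\eta$ be a generator, with $\epsilon$ holomorphic on $\Delta^*$. Its restriction to some component $V$ is a nonzero closed logarithmic $1$-form. This form has a nonzero period on $V^\circ$, since otherwise it would be the differential of a holomorphic function on $V$. Pushing the loop into the nearby fibres, we find $\lambda\in L'$ such that $\epsilon\lambda$ has a nonzero finite limit at $t=0$. Hence $\epsilon$ is a unit, which proves the first assertion.

Let $U$ be a small polydisc with $t=x_1\cdots x_k$. We use the relative logarithmic Poincar\'e lemma \cite[(1.13)]{St}, which is a local statement. It gives
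$$
\eta=\dd h+\sum_{j<k}\lambda_j(t)\,\dd\ell(x_j)
$$
as relative forms, with $h$ and $\lambda_j$ holomorphic. Each $\lambda_j$ is the period of $\eta$ along a loop in $U\cap X_t$, so it lies in $L'$. The fibres $U\cap X_t$ are connected. Therefore $f$ differs from $h+\sum_{j<k}\lambda_j\ell(x_j)$ by a section $\tau$ of $\cB^*\to\Delta^*$.

Suppose $f$ has the form \eqref{moderate} near one point of $U\cap X_0$. Restricting to a local section of $\pi$ through a nearby smooth point of $X_0$, we get $\tau=h_0(t)+\lambda\ell(t)$, with $h_0$ holomorphic at $0$ and $\lambda\in L'$. Then $f$ has the form \eqref{moderate} at every point of $U\cap X_0$. So the set of points of $X_0$ where \eqref{moderate} holds is open and closed. It contains $\sigma(0)$, because there $k=1$ and $f\circ\sigma=0$.
\end{proof}

If $q(0)=0$, the $\lambda_j$ are integers, and Theorem~\ref{extension} follows from Lemma~\ref{tate}. For the rest of the section assume $q(0)\ne0$. We have to show that the logarithmic terms vanish.

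\begin{lemma}\label{triple}
Let $U$ be a polydisc around a triple point, with $t=x_1x_2x_3$. For small $t\ne0$, the image of $\pi_1(U\cap X_t)=\ZZ^2$ in $\Gamma$ is cyclic or contained in $\Lambda$.
\end{lemma}

\begin{proof}
We may take $U$ to be the unit polydisc. On $U\cap X_t$ write $\omega=F\,\dd\ell(x_1)\wedge\dd\ell(x_2)$. The mean value of $F$ on a torus $T=\{|x_1|=r_1,|x_2|=r_2\}$ is $I=\int_T\omega$, independently of the radii. The points $(\log r_1,\log r_2)$ fill a triangle of area $\frac12(\log|t|)^2$. By the Cauchy--Schwarz inequality,
$$
\int_{X_t}\omega\wedge\bar\omega\ \ge\ \mathrm{const}\cdot|I|^2(\log|t|)^2 .
$$
On the other hand, $\area(B_t)$ is bounded and $\area(E_t)=-\log|\alpha(t)|/2\pi$. So the left side is $O(\big|\log|t|\big|)$ by \eqref{volume}, and $I\to0$. The nonzero elements of $L$ and $\Lambda$ are bounded away from zero, uniformly in $t$. Now apply Lemma~\ref{torus}.
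\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Along $V^\circ$ we have $f\equiv h+\lambda_V\ell(t)$, for a well-defined $\lambda_V\in L$. It vanishes on the component that meets $\sigma$. If all $\lambda_V$ vanish, then $f$ is holomorphic by \eqref{moderate}. Suppose that they do not.

Fix an injective homomorphism $\chi:L\to\RR$. Since $X_0$ is connected, there is a component $V$ for which $\chi(\lambda_V)$ is minimal and which meets a component with a larger value. We identify $L$ with its lattice of values at $t=0$. The form $\eta_V=\eta|_V$ has periods in $L$. By \eqref{moderate}, its period around a double curve $C\subset V\cap V'$ is $\rho_C=\lambda_{V'}-\lambda_V$. Thus
$$
Z=\sum_C\chi(\rho_C)\,C
$$
is a nonzero effective $\RR$-divisor on $V$. It is the residue of a class in $H^1(V^\circ,\RR)$, so it is homologous to zero. Consequently $V$ is not projective, and the support of $Z$ is disjoint from all other curves on $V$.

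Let $D$ be a connected component of the support of $Z$, and let $N$ be a regular neighbourhood of $D$ in $V$ that meets no other double curve. We claim that the periods of $\eta_V$ on $N\setminus D$ form a cyclic group.

The space $N\setminus D$ retracts to the connected $3$-manifold $M=\partial N$, which we push into $X_t$. This manifold is a union of oriented circle bundles, one for each component of $D$. They are glued along tori, one for each node of $D$. For $y\in M$, a circle through $y$ defines an element $m_y\in\pi_1(X_t,y)$. Its image $\bar m_y$ is one of the $\rho_C$, hence nonzero. The nodes of $D$ are triple points. By Lemma~\ref{triple}, the two circles through a point of a gluing torus therefore lie in a common cyclic group.

It follows that the commensurability class of the group $\langle m_y\rangle$ is preserved by transport along paths in $M$. So for each $g$ in the image of $\pi_1(M,y)$, there are nonzero integers $j,j'$ with $gm_y^jg^{-1}=m_y^{j'}$. Projection to $L$ gives $j=j'$. By \eqref{commute}, $\bar g$ is a rational multiple of $\bar m_y$. This proves the claim.

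Let $\rho$ be the generator of the group of periods with $\chi(\rho)>0$. The numbers $\rho_C/\rho$ for $C\subset D$ are positive integers. Hence
$$
\exp\Big(\frac{2\pi i}{\rho}\int\eta_V\Big)
$$
is a holomorphic function on $N$ whose zero set is $D$. Its level sets for small nonzero values are compact curves on which $\eta_V$ vanishes.

A surface without nonconstant meromorphic functions has only finitely many curves. So $V$ has algebraic dimension one. Its algebraic reduction $g:V\to R$ is then holomorphic with connected fibres, and contracts every curve \cite[Chapters~IV and VI]{BPV}. The closed form $\eta_V$ vanishes on an open set of fibres, hence on all general fibres. Thus $\eta_V=g^*\theta$ for a holomorphic $1$-form $\theta$ on the complement of a finite set in $R$.

Let $p$ be a point of this finite set, and let $C$ be a component of $g^{-1}(p)$ of multiplicity $m$. Then $m\oint_p\theta$ is the period of $\eta_V$ around $C$. So $\oint_p\theta$ lies in $L\otimes\QQ$, and $\chi(\oint_p\theta)\ge0$, with strict inequality for $p=g(D)$. This contradicts the residue theorem.
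\end{proof}

\section{The structure of the elliptic threefold}

Let $\cX$ be an adapted degeneration. By Theorem~\ref{extension} and Hironaka's flattening theorem \cite{Hi}, we may modify $\cX$ so that $f$ becomes a holomorphic map $\cX\to\cC$ with one-dimensional fibres. Here $\cC$ is a smooth model obtained from $\cB$ by blowing up points, and the support of $\cC_0$ has simple normal crossings. We first show that a multiple of this torsor is locally trivial, in the meromorphic sense. Compare \cite{Na1,Na2}.

\begin{lemma}\label{trace}
There are an integer $n\ge1$, an open cover $\cC=\bigcup U_i$, and holomorphic maps $\varphi_i:f^{-1}(U_i^*)\to\cE^*$ over $\Delta^*$ that are meromorphic on $f^{-1}(U_i)$ and satisfy
$$
\varphi_i(x+u)=\varphi_i(x)+nu\qquad(u\in\cE^*).
$$
\end{lemma}

\begin{proof}
Let $p\in\cC_0$. At a point of the curve $f^{-1}(p)$, choose a germ of a function with an isolated zero on that curve. Its zero set is finite and surjective over a small ball $U$ around $p$. So there is a finite normal Galois cover $U'\to U$, with group $G$, that lifts to $\cX$. Let $Y$ be the normalization of the main component of $\cX\times_\cC U'$. The lift gives a section of $Y^*\to U'^*$, whose closure $S\subset Y$ is a prime divisor. Subtracting this section defines a map $\varphi':Y^*\to\cE^*$. We claim that $\varphi'$ is meromorphic.

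The direct images of the sheaves $\cO_Y(kS)$ on the Stein space $U'$ are coherent of rank $k$, for $k\ge1$. The usual Riemann--Roch argument gives meromorphic functions $x,y$ on $Y$, with poles of orders $2$ and $3$ along $S$, such that $y^2=4x^3-G_2x-G_3$ with $G_2,G_3$ meromorphic on $U'$. On the general fibre, $x=\epsilon^2\,\wp\circ\varphi'$ and $y=\epsilon^3\,\wp'\circ\varphi'$, where $\epsilon$ is a meromorphic function on $U'^*$. The function
$$
\epsilon^{12}=\frac{G_2^3-27G_3^2}{g_2^3-27g_3^2}
$$
is meromorphic on $U'$. As $U'$ is normal, so is $\epsilon$. Hence $\wp\circ\varphi'$ and $\wp'\circ\varphi'$ are meromorphic on $Y$, which proves the claim.

The group law of $\cE^*$ is meromorphic. Thus $\sum_{g\in G}\varphi'\circ g$ descends to a map on $f^{-1}(U)$ with the required properties, for $n=|G|$. Finally, cover $\cC_0$ by finitely many such balls, shrink $\Delta$, and pass to a common multiple of the $n$.
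\end{proof}

\begin{theorem}\label{structure}
Let $\cX$ be an adapted degeneration.
\begin{enumerate}
\item[(i)] If $\alpha(0)\neq0$, then $\cX$ is bimeromorphic to a Seifert degeneration over a smooth model $\cC\to\cB$.
\item[(ii)] If $\alpha(0)=0$, then $\cX$ is bimeromorphic to a Kulikov degeneration. It is of type E if $q(0)\neq0$, and of type R if $q(0)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cE^{\mathrm{mer}}$ be the sheaf on $\cC$ of holomorphic maps $U^*\to\cE^*$ over $\Delta^*$ that are meromorphic on $U$. The differences $\varphi_i-\varphi_j$ descend to a cocycle in $\cE^{\mathrm{mer}}$. Over $\cB^*$ it defines the bundle $\cP^*=\cX^*/\cE^*[n]$.

(i) By Lemma~\ref{tate} the cocycle is holomorphic, so it defines a principal $\cE$-bundle $\cP\to\cC$. The maps $(f,\varphi_i)$ give a meromorphic map from $\cX$ to $\cP$. Now apply Lemma~\ref{cover}.

(ii) Let $\cM$ be the sheaf of meromorphic functions on $\cC$ without zeros or poles on $\cC^*$. Lemma~\ref{tate} gives the first of the two exact sequences
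$$
0\to\ZZ\xrightarrow{\ \alpha\ }\cM\to\cE^{\mathrm{mer}}\to0,\qquad
0\to\cO^\times\to\cM\to\bigoplus_{C\subset\cC_0}\ZZ_C\to0 .
$$
We may assume that $\cC$ retracts to $\cC_0$. The composite
$$
H^k(\cC,\ZZ)\longrightarrow H^k(\cC,\cM)\longrightarrow\bigoplus_CH^k(C,\ZZ)
$$
is restriction followed by multiplication by the numbers $\ord_C\alpha>0$. It is injective for $k=2$, so our class in $H^1(\cE^{\mathrm{mer}})$ lifts to $H^1(\cM)$. For $k=1$ it has finite cokernel, so a multiple of our class even lifts to $H^1(\cO^\times)$.

After replacing $n$ by a multiple, we thus have $\cP^*=\cN^\times/\alpha^\ZZ$, where $\cN^\times$ is the complement of the zero section in a line bundle $\cN$ on $\cC$. Twisting by exceptional divisors, we may assume that $\cN$ comes from $\cB$. Let $\cP\to\cB$ be the associated bundle with fibre $\cE$, on which $\CC^*$ acts in the natural way. The map from $\cX$ to $\cP$ is meromorphic.

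Next we uniformize $\cP^*$. Let $o$ be the zero section of $\cB$. Twisting $\cN$ by a multiple of $o$ to degree one and taking a generator of the direct image, we see that $\cN$ is associated with a combination of sections of $\cB$ and components of $\cB_0$. The function $\prod_{j\ge0}(1-q^jz)\prod_{j\geq1}(1-q^j/z)$ has horizontal divisor $o$ and factor of automorphy $-z^{-1}$. Using its translates, we obtain a meromorphic fibre coordinate $Z$ on the pull-back of $\cN$ to the covering with coordinate $z$, such that $\cP^*$ is the quotient of $(\CC^*)^2\times\Delta^*$ by
$$
\Phi_0(z,Z)=(qz,\;\epsilon z^kZ),\qquad\Psi_0(z,Z)=(z,\;\alpha Z),\qquad\epsilon\in K^\times .
$$
The image of $\sigma$ in $\cP$ is meromorphic. After multiplying $Z$ by an element of $K^\times$, it is the section $(1,1)$.

Pull back the covering $\cX^*\to\cP^*$ to $(\CC^*)^2\times\Delta^*$, and take the connected component that contains the lift of $\sigma$. This finite covering has a section over $\{(1,1)\}\times\Delta^*$. Hence it is the product of $\Delta^*$ with an isogeny of tori. In suitable coordinates it is given by $z=z_1^w$ and $Z=z_1^hz_2^m$, with $w>0$ and $m\ne0$. It is a Galois covering of $\cX^*$, and its group $\Pi$ has finite index in $\langle\Phi_0,\Psi_0\rangle$.

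Extracting roots, we see that each element of $\Pi$ has the form $(z_1,z_2)\mapsto(\xi z_1,\xi'z_1^jz_2)$ with $\xi,\xi'\in K^\times$. Choose a basis $\Phi,\Psi$ of $\Pi$ such that $\Psi$ generates $\Pi\cap\langle\Psi_0\rangle$. Then
$$
\Phi(z_1,z_2)=(\beta z_1,\;\epsilon'z_1^ez_2),\qquad\Psi(z_1,z_2)=(\zeta z_1,\;\gamma z_2),
$$
where $\zeta^w=1$ and $\ord\gamma\ne0$. Since $X_t\to B_t$ has connected fibres, $\zeta$ is a primitive $w$-th root of unity and $\beta^w=q^{\pm1}$. Since $X_t$ is not a torus, $e\ne0$. Inverting $\Phi$, $z_2$ and $\Psi$ as needed, we arrange $\beta^w=q$, $e>0$ and $\ord\gamma>0$. The two maps commute, so $w$ divides $e$, and then $e=dw$. Finally, multiplying $z_1$ by a unit makes $\epsilon'$ a power of $t$. This is the normal form \eqref{normalform}.

Let $\cY=W(\Sigma)/\Pi$ be a Kulikov model for it, as in Proposition~\ref{examples}. The functions $z$ and $Z$ are meromorphic on $W(\Sigma)$, and $z$ is a unit if $q(0)\ne0$. By Lemma~\ref{tate}, the map from $\cY$ to $\cP$ is meromorphic. By Lemma~\ref{cover}, $\cX$ and $\cY$ are bimeromorphic.
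\end{proof}

We draw a consequence for the form $\Omega$. In case (ii) it is a constant multiple of the toric volume form. In case (i) it is, up to a constant, the pull-back from $\cP$ of the product of $\dd u$ with $\eta\wedge\dd t/t$. The latter form generates $\omega_\cB(\cB_0)$. So in both cases $\Omega$ is meromorphic on $\cX$, and:
\begin{equation}\label{normalized}
\begin{array}{l}
A_\Omega(V)\ge0\text{ for all components }V\text{ of the central fibres}\\
\text{of models bimeromorphic to }\cX,\text{ with equality for some }V.
\end{array}
\end{equation}

\begin{corollary}\label{adapted}
A semistable or minimal degeneration is adapted, and $\Omega$ generates $\pi_*\omega_\cX(X_0)$.
\end{corollary}

\begin{proof}
A section exists because $X_0$ is reduced. Let $\Omega_0$ generate $\pi_*\omega_\cX(X_0)$. It satisfies \eqref{normalized}, because $(\cX,X_0)$ is log canonical and $\Omega_0$ is not divisible by $t$. This property persists under a base change $t=s^N$ that makes $\cX$ adapted. After that base change, $\Omega_0=\epsilon(s)\Omega$ with $\epsilon$ meromorphic. Since both forms satisfy \eqref{normalized}, $\epsilon$ is a unit.

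Contracting with $v$ shows that $\epsilon\eta$ is single valued as a function of $t$. Its period over the cycle $1\in L$ is $\epsilon(s)$, and the monodromy around $t=0$ turns this period into $\epsilon(e^{2\pi i/N}s)$. The quotient of the two is a single valued element of $L$ with value $1$ at $s=0$. So it equals $1$. Thus the monodromy fixes a nonzero cycle and is unipotent.
\end{proof}

\section{Degenerations with trivial canonical class}

We now pass from bimeromorphic to biholomorphic classification. No base change is needed.

\begin{theorem}\label{minimal}
Let $\cX$ be a minimal degeneration. Then $\cX$ is smooth over $\Delta$ or isomorphic to a standard degeneration, according to the following table.
$$
\begin{array}{c|cc}
 & q(0)\ne0 & q(0)=0\\ \hline
\alpha(0)\ne0 & \text{smooth} & \text{type H}\\
\alpha(0)=0 & \text{type E} & \text{type R}
\end{array}
$$
\end{theorem}

By Corollary~\ref{adapted}, $\cX$ is adapted and $\Omega$ generates $\omega_\cX(X_0)$. We treat the two rows separately.

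\begin{proof}[Proof for $\alpha(0)\ne0$]
At a general point of $X_0$, the map $\pi$ is smooth and $f$ is holomorphic. There $\eta$ is a holomorphic relative form and $\omega$ has no zero. So $v$, which corresponds to $\eta$ under $\omega$, is holomorphic there. By normality it is holomorphic on $\cX$, and it integrates to an action of $\cE$.

The field $v$ does not vanish identically on any component of $X_0$. Otherwise we could write $v=t^kv'$ at a general point, with $k\ge1$ and $v'\neq0$. The flow at time one would then be $\mathrm{id}+t^kv'+O(t^{k+1})$, whereas it is the identity. If $E_0$ had a fixed point, this compact connected complex group would act trivially on all jets there, and hence near that point. Therefore all stabilizers are finite.

Let $x\in X_0$ have stabilizer $G$. We extend $G$ to a group of torsion sections of $\cE$. By averaging, choose a $G$-invariant function $h$ near $x$ with $h(x)=0$ and $v(h)(x)\ne0$. For a small $G$-invariant neighbourhood $S$ of $x$ in $\{h=0\}$, the map $(S\times_\Delta\cE)/G\to\cX$ is an open embedding.

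The pair $(S,S_0)$ is log canonical and $S_0$ is reduced, so $S_0$ is smooth or has a node \cite[Section~4.1]{KM}. The group $G$ acts faithfully on $S$. It preserves $t$ and the generator $\eta$ of $\omega_{S/\Delta}$. If $S_0$ is smooth, this forces $G=1$. At a node, $G$ preserves each branch, since $\eta$ has opposite residues on them. By the equivariant Morse lemma, $S$ is then $\{xy=t^k\}$, and $G=\mu_m$ acts by $(\xi x,\xi^{-1}y)$. Every embedding $\mu_m\to\cE$ has the form $\xi\mapsto-\nu\ell(\xi)$ with $(m,\nu)$ primitive. So $\cX$ has local models of the form \eqref{chart}, in which the slope $\nu/m$ is determined modulo $\Lambda$.

Consequently $\cC=\cX/\cE$ is a family of nodal curves, and $\eta$ generates its relative dualizing sheaf. Its minimal resolution is therefore $\cB$, and $\cX$ is a Seifert degeneration over $\cC$. If $q(0)\ne0$, there are no nodes and $\pi$ is smooth.

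Suppose $q(0)=0$. Then $\cC$ is the quotient of the toric surface with rays $(p_i,1)$, for some sequence with $p_{i+r}=p_i+b$. The local model at the $i$-th node gives numbers $k_i,m_i$ with $k_im_i=p_{i+1}-p_i$, and a slope modulo $\Lambda$. Lift these slopes to elements $s_i\in\Lambda\otimes\QQ$ with $s_{i+r}=s_i+d$. Put $\kappa_0=0$ and $\kappa_{i+1}=\kappa_i+k_im_is_i$. Then $c=\kappa_{i+r}-\kappa_i-dp_i$ is independent of $i$. We obtain a degeneration $\cY\to\cC$ of type H, which is equivariantly isomorphic to $\cX$ locally over $\cC$.

An equivariant automorphism of a local model over $S/G$ is the translation by a holomorphic map $S/G\to\cE$. To see this, lift it to $S\times_\Delta\cE$, which is the normalization of the pull-back to $S$. Hence $\cX$ is the twist of $\cY$ by a principal $\cE$-bundle $\cQ$ on $\cC$. The Chern classes of $\cQ$ on the components $C_i$ are $\delta_\cX(C_i)-\delta_\cY(C_i)$. They lie in $\Lambda$ and have sum zero. By \eqref{chern}, we can make all of them vanish by changing the lifts $s_i$.

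Then $\cQ$ comes from $H^1(\cC,\cO)$. This $\cO(\Delta)$-module is generated by the class of the toric covering, because the same is true on $\cC_0$. So $\cX=W/\Phi'^{\,\ZZ}$, where $\Phi'$ is $\Phi$ followed by the translation by some $h\in\cO(\Delta)$. Multiplication of $z$ by $\exp(2\pi ih/d)$ is an automorphism of $W$ that conjugates $\Phi'$ to $\Phi$.
\end{proof}

\begin{proof}[Proof for $\alpha(0)=0$]
By Theorem~\ref{structure}, $\cX$ is bimeromorphic to a Kulikov degeneration $W(\Sigma)/\Pi$. Every lattice point in the support of $\Sigma$ is a vertex.

The space $\cX$ has Gorenstein canonical singularities, which are rational \cite[Section~5.1]{KM}. By the exponential sequence, a resolution does not change $H^1(\cX,\ZZ)$. So the covering with group $\Pi\simeq\ZZ^2$ transfers to a covering $\tilde\cX\to\cX$, and $\tilde\cX$ and $W(\Sigma)$ have a common proper modification. In particular, $z_1$ and $z_2$ are meromorphic on $\tilde\cX$.

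Let $V$ be a component of $\tilde X_0$. At its general point write $z_j=t^{p_j}y_j$ with units $y_j$. If $b=0$, then $z_1$ is a unit and $p_1=0$. Since $\Omega$ generates $\omega_\cX(X_0)$, the functions $y_1,y_2,t$ are local coordinates. They are also the coordinates on the chart of $W(\Sigma)$ for the vertex $(p_1,p_2)$. Thus $V$ is bimeromorphic to the toric divisor of this vertex. It is compact if $b>0$, and proper over $\CC^*$ via $z_1$ if $b=0$.

The fields $z_j\,\partial/\partial z_j$ are holomorphic at the general point of each $V$, hence on $\tilde\cX$. They are complete on every fibre, by the description of $V$ just given. So $T=(\CC^*)^2$ acts holomorphically on $\tilde\cX$.

Assume first $b>0$. The minimal resolution of the normalization of $V$ is a rational surface on which $T$ has an open orbit. The identity component of its automorphism group is linear algebraic, so the action is algebraic and the surface is toric. Hence each orbit in $\tilde X_0$ has a fixed point in its closure, and each $V$ contains only finitely many fixed points.

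For $x\in\tilde X_0$, let $\sigma_x$ be the cone spanned by the vectors $(p_1,p_2,1)$ of the components through $x$. Let $W_x$ be the part over $\Delta$ of the corresponding affine toric variety. By normality, a monomial in $z_1,z_2,t$ is holomorphic at $x$ exactly if it is holomorphic on $W_x$. This gives a map of germs $(\tilde\cX,x)\to W_x$.

Suppose that $x$ is fixed. Averaging over the compact torus shows that the maximal ideal at $x$ is generated by eigenfunctions. An eigenfunction is a monomial in $z_1,z_2$ times a meromorphic function killed by both vector fields. The latter is a meromorphic function of $t$ near a general point of $\tilde X_0$, and hence near $x$ by the identity theorem. So the maximal ideal is generated by monomials in $z_1,z_2,t$. The map of germs is therefore a closed embedding, and an isomorphism for dimension reasons. It sends $x$ to a fixed point, which is the vertex of $W_x$.

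Every orbit in the central fibre of $W_x$ has the vertex in its closure. By equivariance, the identity of $T\times\Delta^*$ thus extends to a local isomorphism $W_x\to\tilde\cX$. It is injective on a dense open set, so it is an open embedding. These charts cover $\tilde\cX$.

Let $n=(n_1,n_2,n_3)$ be an integral vector with $n_3>0$. The arc $s\mapsto(s^{n_1},s^{n_2},s^{n_3})$ has a limit in $W(\Sigma)$, hence a limit $y$ in $\tilde\cX$. The point $y$ lies in the chart $W_x$ exactly if $n\in\sigma_x$. In that case the smallest face of $\sigma_x$ containing $n$ is $\sigma_y$, which does not depend on $x$. Hence the cones $\sigma_x$ form the fan over a complex $\Sigma'$ of lattice polygons with support $\RR^2$, and $\tilde\cX=W(\Sigma')$. The complex is invariant under $\Pi$ and has finitely many orbits of cells, so it is locally finite. Thus $\cX$ is of type R.

If $b=0$, the first factor of $T$ gives $\tilde\cX=\CC^*\times S$ with $S=\{z_1=1\}$. The components of $S_0$ are compact rational curves. The same argument, applied to the normal surface $S$ and the second factor of $T$, shows that $\cX$ is of type E.
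\end{proof}

\begin{remark}
By Proposition~\ref{examples}, the Kulikov degenerations are those with unimodular cells. The central fibre is irreducible if and only if there is a single orbit of vertices. Imposing both conditions gives the three kinds of surfaces in \cite{SS}, and the three singular entries of the table correspond to the three boundary strata found there. The quadruple points of \cite[Section~6]{SS} come from unit squares in $\Sigma$.
\end{remark}

\section{Arbitrary degenerations, Kulikov models and completions}

Two observations about Seifert degenerations remain to be made.

\begin{lemma}\label{descend}
Let $\cC\to\cC'$ be a modification of smooth models. A principal $\cE$-bundle on $\cC$ with Chern class zero on every exceptional curve is the pull-back of a bundle on $\cC'$.
\end{lemma}

\begin{proof}
Let $U\subset\cC$ be the preimage of a small ball. Then $H^1(U,\cO)=0$, and the Chern class vanishes in $H^2(U,\Lambda)$. So the bundle is trivial on $U$.
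\end{proof}

\begin{lemma}\label{nodes}
Suppose that $\cC$ is obtained from $\cB$ by repeatedly blowing up nodes of the reduced central fibre. Then every Seifert degeneration over $\cC$ becomes minimal after base change.
\end{lemma}

\begin{proof}
The form $\eta\wedge\dd t/t$ generates the log canonical bundle of $\cC$ with its reduced central fibre. The analogous statement follows for $\cP$. Make a base change whose degree is divisible by all multiplicities in $X_0$, so that the central fibre becomes reduced. The new total space is finite over $\cP$ and branched only along the normal crossing divisor over $t=0$. So it has quotient singularities, it forms a log canonical pair with its central fibre, and $\Omega$ generates the log canonical sheaf.
\end{proof}

\begin{theorem}\label{main}
Let $\cX\to\Delta$ be any degeneration of primary Kodaira surfaces. After a base change, the following holds.
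\begin{enumerate}
\item[(i)] If $\alpha(0)=0$, then $\cX$ is bimeromorphic to a Kulikov degeneration of type E or R.
\item[(ii)] If $\alpha(0)\ne0$, then $\cX$ is bimeromorphic to a logarithmic transform of a smooth family or of a degeneration of type H, along a divisor on a smooth modification of its base surface.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\cX$ is adapted. Then (i) is part of Theorem~\ref{structure}. In case (ii) we may assume that $\cX$ is a Seifert degeneration over a smooth model $\cC\to\cB$.

The intersection matrix of the exceptional curves is invertible. So there is an exceptional divisor $D$, with coefficients in $\Lambda\otimes\QQ$, such that $D\cdot C=\delta(C)$ for all exceptional $C$. By Lemma~\ref{descend}, the logarithmic transform of $\cX$ along $-D$ is bimeromorphic to a Seifert degeneration over $\cB$. After base change the latter is minimal, by Lemma~\ref{nodes}. By Theorem~\ref{minimal} it is smooth or of type H. Transforming back along the pull-back of $D$ gives the assertion.
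\end{proof}

For a semistable degeneration, write
$$
K_\cX=\sum_{V\subset X_0}r_VV,\qquad \min r_V=0 .
$$
This is the divisor of a generator of $\pi_*\omega_\cX$, that is, the fixed part of the canonical system. By Corollary~\ref{adapted} we have $r_V=A_\Omega(V)$. We call a component K\"ahler if its normalization is.

\begin{theorem}\label{kulikov}
For a semistable degeneration of primary Kodaira surfaces, the following are equivalent:
\begin{enumerate}
\item[(i)] After base change it is bimeromorphic to a Kulikov degeneration.
\item[(ii)] Every component with $r_V>0$ is ruled.
\item[(iii)] Every component with $r_V>0$ is K\"ahler.
\end{enumerate}
These conditions always hold if $\alpha(0)=0$.
\end{theorem}

\begin{proof}
Assume (i). A component with $r_V>0$ is unchanged up to bimeromorphic equivalence by the base change, and it still has $A_\Omega>0$. On a Kulikov degeneration all components have $A_\Omega=0$. So $V$ is exceptional over it, and (ii) follows. Clearly (ii) implies (iii).

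Assume (iii). If $\alpha(0)=0$, then (i) holds by Theorem~\ref{structure}, without any assumption. Otherwise $\cX$ is bimeromorphic to a Seifert degeneration over a smooth model $\cC\to\cB$. Let $C\subset\cC_0$ be a component with $\delta(C)\ne0$. The bundle $\cP|_C$ has odd first Betti number. So a component $V$ lying over it is not bimeromorphic to a K\"ahler surface. In particular it is not ruled, and it must appear on $\cX$. By (iii), $A_\Omega(V)=0$.

Hence $\eta\wedge\dd t/t$ has a simple pole along $C$. This means that $C$ appears on a model obtained from $\cB$ by blowing up nodes only. Choose one such model $\cC'$ that contains all these $C$. We may assume that $\cC$ dominates $\cC'$, since new exceptional curves have $\delta=0$. By Lemma~\ref{descend}, $\cX$ is bimeromorphic to a Seifert degeneration over $\cC'$. Now (i) follows from Lemma~\ref{nodes}, Theorem~\ref{minimal} and Proposition~\ref{examples}.
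\end{proof}

The next statement shows how this relates to the hypothesis of Persson and Pinkham.

\begin{corollary}
Let $\cX$ be semistable. If $\alpha(0)=0$, then all components of $X_0$ are algebraic. If $\alpha(0)\ne0$, then at least one component is not K\"ahler, and every component is ruled or elliptic. In particular, no component has algebraic dimension zero.
\end{corollary}

\begin{proof}
A component that is not ruled appears on every bimeromorphic smooth model. Apply this to a resolution of the models in Theorem~\ref{structure}. In a Seifert degeneration, a resolution adds only algebraic components, since its singularities are locally products of a surface singularity with a disc; these components are ruled. The components over curves of $\cC_0$ are elliptic. Finally, some $\delta(C)$ is nonzero, because their weighted sum is $-d$, and the components over such a $C$ are not K\"ahler.
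\end{proof}

\begin{example}
Start with a smooth family, blow up a point of $\cB_0$, and call the exceptional curve $C$. The logarithmic transform along $dC$, taken with $n=1$, is a principal $\cE$-bundle over the blown-up surface. It is semistable. We have $\delta(C)=-d$, and $\delta=0$ on the strict transform of $\cB_0$. So the central fibre is the union of a Hopf surface $V$ and a complex torus. Since $K_\cX=V$, no base change is bimeromorphic to a Kulikov degeneration. The family over $\Delta^*$ nevertheless has a smooth completion, namely the one we started from.
\end{example}

This leads to the question which families over $\Delta^*$ can be completed at all. Below, no compatibility between different completions is required.

\begin{theorem}\label{completion}
Let $\cX^*\to\Delta^*$ be a smooth family of primary Kodaira surfaces. The following are equivalent:
\begin{enumerate}
\item[(i)] After base change it extends to a proper flat family over $\Delta$.
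\item[(ii)] After base change it extends to a Kulikov degeneration.
\item[(iii)] Some positive power of the monodromy fixes a class in $H^1(X_t,\ZZ)$ that does not come from $B_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Logarithmic transformations do not change the family over $\Delta^*$. So (i) implies (ii), by Theorem~\ref{main} and Proposition~\ref{examples}.

Assume (ii), and use Theorem~\ref{minimal}. For a smooth family the monodromy is trivial. In types E and R, take the homomorphism $\pi_1(\cX^*)\to\Pi\to\ZZ$ with $\Phi\mapsto0$ and $\Psi\mapsto1$. In type H, compose the map $(z,u)\mapsto bu-c\,\ell(z)\in\cE$ with the projection to the circle $(\Lambda\otimes\RR)/(\Lambda+\RR)$. Under $\Phi$, the first map changes by $bd\,\ell(z)-c\,\ell(q/t^b)$, whose projection is null-homotopic. We get a $\Phi$-invariant class on $\CC^*\times\cE^*$, and it descends to $\cX^*$. In each case the class is nonzero on $\Lambda$, so (iii) holds.

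Assume (iii). After base change the class extends to a homomorphism $\chi:\pi_1(\cX^*)\to\ZZ$. It kills the commutator $d\in\Lambda$. Changing its sign if necessary, we have $\chi(\ell(\alpha))=n>0$. The group $\CC^*$ acts on the covering defined by $\chi$, and $\alpha$ acts like the deck transformation $n\in\ZZ$. So this covering is a principal bundle over $\cB^*=\cX^*/\cE^*$ with group $(\CC^*\times\ZZ)/\langle(\alpha,-n)\rangle$. The character $(s,k)\mapsto s^n\alpha^k$ defines a line bundle $\cN$ on $\cB^*$, of degree $-nd$ on the fibres, with
$$
\cX^*/\cE^*[n]=\cN^\times/\alpha^\ZZ .
$$
The points $o\in B_t$ with $\cN_t\simeq\cO(-nd\,o)$ form a finite unramified covering of $\Delta^*$. After a further base change it has a section $o$, and $\cB^*=\cT(q)^*$ with origin $o$. Line bundles on $\Delta^*$ are trivial, so $\cN\simeq\cO(-nd\,o)$, and $\cN$ extends to $\cT(q)$. The associated bundle with fibre $\cE$ is a model of $\cX^*/\cE^*[n]$. Lemma~\ref{cover} now gives (i).
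\end{proof}

\begin{example}
Condition (iii) can fail even if all fibres are isomorphic. Let $X$ be the quotient of $\CC^*\times E$ by $(z,u)\mapsto(qz,u+d\,\ell(z))$, and put $\lambda=\ell(\alpha)$. Choose $\xi\in\CC^*$ with $d\,\ell(\xi)=\lambda\,\ell(q)$. Then
$$
(z,u)\longmapsto\big(\xi z,\;u+\lambda\,\ell(z)\big)
$$
descends to an automorphism of $X$. It adds $\lambda$ to the homology class of the unit circle in $\CC^*$. So a class fixed by a positive power of it vanishes on $\Lambda$. The flat bundle over $\Delta^*$ with this monodromy has no proper extension, even after base change.
\end{example}

\end{document}
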